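\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newenvironment{enumeratei}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
 \newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Princ}{Princ}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\dif}{dif}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\fst}{first}
\DeclareMathOperator{\lst}{last}
\newcommand\set[1]{\{#1\}}
\newcommand\itv[1]{\langle #1\rangle}
\newcommand\nX{\mathsf X}
\newcommand\nB{\mathsf B}
\newcommand\nY{\mathsf Y}
\newcommand\nZ{\mathsf Z}
\newcommand\nE{\mathsf E}
\renewcommand\emptyset{\varnothing}

\begin{document}
\title[Representability by principal congruences is undecidable]
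{Representability by principal lattice congruences is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset $Q$ of a finite distributive lattice $D$ is \emph{representable} if, for some finite lattice $L$, an isomorphism $\Con(L)\to D$ maps the set of principal congruences of $L$ onto $Q$. G.~Gr\"atzer asked for a characterization of the representable subsets. We prove that representability is algorithmically undecidable, even for Boolean $D$. This remains true if $L$ is allowed to be infinite, and also if $L$ has to be finite and modular, or finite and semimodular. It follows that no algorithm recognizes the ordered sets of principal congruences of finite modular lattices.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Historical background}
The study of $\Princ(L)$, the ordered set of principal congruences of a lattice $L$, goes back to Gr\"atzer~\cite{G13}. He represented every bounded ordered set in this form, with a finite $L$ in the finite case. Cz\'edli~\cite{Cz16} then did so for every countable directed ordered set with zero.

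These theorems disregard the position of $\Princ(L)$ in the congruence lattice $\Con(L)$. Gr\"atzer called the description of this position an even more interesting task; Problems 2--5 and 7 of \cite{G13} are devoted to it. We say that a lattice $L$ \emph{represents} a pair $(D,Q)$, where $Q$ is a subset of a finite distributive lattice $D$, if some isomorphism $\Con(L)\to D$ maps $\Princ(L)$ onto $Q$. Problem~4 of \cite{G13}, restated as Problem~22.1 in \cite{CFL}, asks which pairs are represented by finite lattices.

Several partial answers are known. Gr\"atzer and Lakser \cite{GL18,GLmin} found non-representable pairs and studied the case where $Q$ is as small as possible. Gr\"atzer~\cite{G17} gave a necessary condition in terms of colored chains, and he proved it sufficient when the unit of $D$ is join-irreducible. Cz\'edli \cite{CzA,CzB} proved that \emph{all} subsets of $D$ containing $0$, $1$, and the join-irreducible elements are representable if and only if $D$ is planar and has at most one join-reducible coatom. For a single pair $(D,Q)$, the problem has remained open.

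\subsection{Terminology}
For the basic facts of lattice theory, the reader is referred to Gr\"atzer~\cite{LTF}. Prime intervals are called \emph{edges}. A \emph{node} of a lattice is an element comparable with all elements, and a \emph{bound} is a least or a greatest element. The lattice of all subsets of $J$ is denoted by $2^J$.

\subsection{Our result}
We prove that Gr\"atzer's problem has no answer in the form of a condition that an algorithm could check.

\begin{theorem}\label{thmmain}\
\begin{enumeratei}
\item\label{maina} Let $\mathcal K$ be a class of lattices that contains all finite modular lattices. No algorithm decides, for a finite Boolean lattice $D$ and a subset $Q\subseteq D$, whether $(D,Q)$ is represented by a member of $\mathcal K$.
\item\label{mainb} No algorithm decides whether a finite ordered set is isomorphic to $\Princ(L)$ for some finite modular lattice $L$.
\end{enumeratei}
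\end{theorem}

The classes of all lattices, of finite lattices, and of finite semimodular lattices correspond to Problems 2, 4, and 7 of \cite{G13}, respectively. If ``modular'' is omitted from part~\eqref{mainb}, then, by \cite{G13}, one only has to check that the ordered set is bounded. Problems 3 and 5 of \cite{G13} concern the \emph{valuation} of $L$, which maps a compact congruence to the least number of principal congruences whose join it is.

\begin{corollary}\label{corol}\
\begin{enumeratei}
\item For $\mathcal K$ as above, it is undecidable whether a map from a finite Boolean lattice to the nonnegative integers is, up to isomorphism, the valuation of a member of $\mathcal K$.
\item There is no computable function $f$ such that every pair $(D,Q)$ represented by a finite lattice is represented by a lattice with at most $f(|D|)$ elements.
\item If \textup{ZFC} is consistent, then there is a pair $(D,Q)$ that no lattice represents, although this cannot be proved in \textup{ZFC}.
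\end{enumeratei}
\end{corollary}

The recent preprint \cite{OAI} states that it is undecidable whether a finite lattice is the congruence lattice of a finite algebra. That question is of a different nature, since every finite distributive lattice is such a congruence lattice, and we make no use of~\cite{OAI}.

\subsection{Method}
If $\Con(L)\cong 2^J$, then $L$ is a subdirect product of simple lattices $L_i$, $i\in J$, and $\con(x,y)$ is the set of coordinates, or colors, in which $x$ and $y$ differ. Thus, omitting a set from $Q$ forbids a combination of colors. Reading principal congruences as sets of colors is an idea of Gr\"atzer~\cite{G17}; see also the quasi-colorings of Cz\'edli~\cite{Cz16}. Prohibitions alone can be met by a chain. The new ingredient is to play them against the simplicity of the factors, which forces every color to get past every bottleneck of $L$. In this way we force a sequence of intersecting convex sublattices, whose length is not bounded in advance.

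A word is stored in each member of a subsequence, as the sequence of colors along a shortest path. The opposite sides of a ``rectangle'' of convex sublattices carry the same word. Three rectangles, arranged like the three squares of $M_3$, copy the word to the next member, adding or deleting at most one letter. Hence $L$ has to simulate a machine with a queue.

The converse construction combines a variant of Schmidt's lattices $M_3[D]$ from \cite{Sch}, Hall--Dilworth gluing, and the insertion of eyes, known from Gr\"atzer and Knapp~\cite{GK}.

\section{Auxiliary statements and structures}
\subsection{Colored lattices}
Let $J$ be a finite set of \emph{colors}, and let $L$ be a subdirect product of lattices $L_i$, $i\in J$; one-element factors are allowed. For $A\subseteq J$, the projections of $x\in L$ and of $L$ to the coordinates in $A$ are denoted by $x_A$ and $L_A$. For a finite nonempty $F\subseteq L$, let
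\[
\dif(F)=\set{i\in J: x_i\neq y_i\text{ for some }x,y\in F}.
\]
The sets $\dif(x,y)=\dif(\set{x,y})$ are the \emph{contents} of $L$. Since $\dif(F)=\dif(\bigwedge F,\bigvee F)$, every $\dif(F)$ is a content; we use this constantly. A pair $x<y$ with $\dif(x,y)=\set i$ is a \emph{step} of color $i$. We call $L$ a \emph{colored lattice} if, whenever $x<y$, a finite increasing sequence of steps leads from $x$ to $y$. The convex sublattices and the projections of a colored lattice are colored lattices, and the contents of $L_A$ are the sets $S\cap A$, where $S$ is a content of $L$.

If $L$ represents $(2^J,Q)$, then its quotients by the coatoms of $\Con(L)$ make it a colored lattice with simple factors, and $Q$ is the set of its contents. To color a finite modular lattice, it suffices to color its edges so that the opposite sides of each covering square agree. Then $L_i$ is obtained by collapsing the edges of the other colors, and $\dif(x,y)$, for $x\leq y$, is the set of colors on any maximal chain of $[x,y]$.

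The first lemma is the well-known Helly property that comes from a majority term; compare Baker and Pixley~\cite{BP}.

\begin{lemma}\label{helly}
If finitely many convex sublattices $A_1,\dots,A_k$ of a lattice pairwise intersect, then they have a common element. Furthermore, $\varphi(\bigcap_j A_j)=\bigcap_j\varphi(A_j)$ for every homomorphism $\varphi$.
\end{lemma}

\begin{proof}
A convex sublattice that contains two of $x,y,z$ also contains $\med(x,y,z)=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$. This gives the first statement by induction. For the second, add a class of $\ker\varphi$ to the $A_j$.
\end{proof}

Note also that surjective homomorphisms map convex sublattices onto convex sublattices.

\begin{lemma}\label{square}
Assume that $i\neq j$ and $\set{i,j}$ is not a content of the colored lattice $L$.
\begin{enumeratei}
\item There are no $a,b\in L$ with $a_i\nleq b_i$ and $b_j\nleq a_j$.
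\item If $L_j$ is simple and $x<y$ is a step of color $i$, then $x_j$ is a bound of $L_j$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ violate (i). Let $a'<a''$ be the first step of color $i$ in a sequence of steps from $a\wedge b$ to $a$. Let $b'<b''$ be the first step of color $j$ in a sequence from $a\wedge b$ to $b$. Then $(a'\vee b')_i\leq b_i$ and $a''_i\nleq b_i$, and symmetrically for $j$. Hence $\dif(a'\vee b',a''\vee b'')=\set{i,j}$, a contradiction.

For (ii), let $z\in L$. We have $y_i\nleq z_i$ or $z_i\nleq x_i$, so (i) shows that $z_j$ is comparable with $x_j=y_j$. Thus $x_j$ is a node. For a node $c$, the map $z\mapsto z\vee c$ is an endomorphism. Therefore every node of a simple lattice is a bound.
\end{proof}

A colored lattice is \emph{linear} if any two incomparable elements differ in only one color. By Lemma~\ref{square}(i),
\begin{equation}\label{lin}
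\text{if no two-element subset of $P$ is a content of $L$, then $L_P$ is linear.}
\end{equation}
In a bounded linear lattice, take a shortest sequence of steps $0=g_0<\dots<g_m=1$. Consecutive steps have different colors. Every $g_k$ is a node. Indeed, assume that $y\parallel g_k$ and $\dif(y,g_k)=\set i$. One of $g_{k-1}$ and $g_{k+1}$ differs from $g_k$ in a color $j\neq i$. This element is incomparable with $y$ and differs from $y$ in two colors, which is impossible. Thus the lattice is the union of the one-colored intervals $[g_k,g_{k+1}]$, which we call its \emph{blocks}.

A \emph{path} in a colored lattice is a finite sequence of elements in which consecutive members differ in exactly one color; they need not be comparable. The sequence of these colors is the \emph{word} of the path. For nonempty convex sublattices $C$ and $C'$, let $\Gamma(C,C')$ be the set of words of the shortest paths from $C$ to $C'$. We write $x$ for $\set x$ here. These words are \emph{reduced}, that is, they have no two equal adjacent letters.

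\begin{lemma}[Rectangle Lemma]\label{rect}\
\begin{enumeratei}
\item If a convex sublattice $A$ meets both $C$ and $C'$, then $\Gamma(A\cap C,A\cap C')=\Gamma(C,C')$, and each of these words is the word of a path inside $A$ from $A\cap C$ to $A\cap C'$.
\item If $p$ and $q$ belong to a linear convex sublattice, then $|\Gamma(p,q)|=1$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Pick $a\in A\cap C$ and $a'\in A\cap C'$. The map $x\mapsto\med(a,a',x)$ takes its values in $A$, maps $C$ and $C'$ into themselves, and does not enlarge the sets $\dif(x,y)$. So it maps a shortest path from $C$ to $C'$ to a path inside $A$ from $A\cap C$ to $A\cap C'$; by minimality, the word does not change. This proves (i).

Part (ii) is clear if $p=q$ or $p\parallel q$, so let $p<q$. By (i), we only need to consider paths inside $[p,q]$. Two elements of this interval that lie in no common block differ in at least two colors. Hence a path from $p$ to $q$ traverses all the blocks, one after the other. The sequence of the colors of the blocks is therefore the only shortest word.
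\end{proof}

\subsection{Two constructions}
Recall that a finite modular lattice is of breadth at most $2$ iff no element has three independent upper covers. This property is selfdual, and it is inherited by sublattices and homomorphic images. Call a finite modular lattice \emph{suitable} if it has more than one element, its breadth is at most $2$, and its only nodes are $0$ and $1$.

\begin{lemma}\label{eyes}
Let $L$ be a finite modular lattice colored by $J$, and let $Q$ be the set of its contents. If all the factors $L_i$ are suitable, then some finite modular lattice represents $(2^J,Q)$.
\end{lemma}

\begin{proof}
A \emph{cell} is an interval of length two that is not a chain. Let $[a,b]$ be a cell of $L_i$. By the assumption on breadth, it contains all upper covers of $a$ and all lower covers of $b$. Add a doubly irreducible element $o$, an \emph{eye}, such that $a\prec o\prec b$. The resulting lattice $L_i'$ is upper and lower semimodular. So it is modular, and it is clearly suitable. No new cell arises.

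Write the elements of $L$ as $(x,r)$, where $x\in L_i$ and $r\in L_{J\setminus\set i}$. Consider the convex sublattice $V=\set{r:(a,r),(b,r)\in L}$. It is not empty. Indeed, let $(a,r)$ be the greatest element with first entry $a$. Every step upward from it is of color $i$, so $(c,r)\in L$ for all atoms $c$ of the cell, and $r\in V$.

Let $L'=L\cup(\set o\times V)$. For $r\in V$ and $(x,s)\in L$, the join $(o,r)\vee(x,s)$ equals $(b,r)\vee(x,s)$ if $x\nleq a$. If $x\leq a$, then it equals $(o,r\vee s)$, and $r\vee s\in V$. By duality, $L'$ is a sublattice of $L'_i\times L_{J\setminus\set i}$, so it is modular. It is colored, since we can step from $(o,r)$ to $(a,r)$ or to $(b,r)$, and $\set o\times V$ is a copy of $\set a\times V$. It has no new content. Namely, in a pair consisting of $(o,r)$ and $(x,s)\in L$, we can replace $o$ by an element of $\set{a,b}\setminus\set x$; in a pair of new elements, we can replace $o$ by $a$.

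Repeating this, we may assume that every cell of every $L_i$ has at least three atoms, so the edges of a cell are projective to each other. Any two edges going up from an element $u\in L_i$ lie in a common cell, and so do any two edges going down. If $u\neq0,1$, pick $v\parallel u$ and elements $u',v'$ with $u\wedge v\leq u'\prec u$ and $u\wedge v\prec v'\leq v$. Then $[u',u\vee v']$ is a cell, and it contains an edge below $u$ and an edge above $u$. Hence all edges of $L_i$ are projective, and $L_i$ is simple. Since every color has a step, the kernels of the projections are distinct. By congruence distributivity, $\Con(L)\cong2^J$, and $\con(x,y)$ corresponds to $\dif(x,y)$.
\end{proof}

Let $M$ be a finite modular colored lattice. An interval $[p,q]$ is \emph{separating} if every $x\in M$ satisfies $x\geq p$ or $x\leq q$. Given finitely many separating intervals $[p_e,q_e]$ and nontrivial finite colored chains $C_e$, let $M'$ consist of those $(x,(c_e)_e)\in M\times\prod_eC_e$ for which
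\begin{equation}\label{attach}
c_e\neq0\Longrightarrow x\geq p_e,\qquad c_e\neq1\Longrightarrow x\leq q_e\qquad\text{for all }e.
\end{equation}
We say that $M'$ is obtained by \emph{attaching} $C_e$ along $[p_e,q_e]$.

\begin{lemma}\label{attlem}
$M'$ is a subdirect product of $M$ and the $C_e$. Each edge of $M'$ projects onto an edge in one of these factors and onto a point in the others. Hence $M'$ is a finite modular lattice, and it inherits a coloring.
\end{lemma}

\begin{proof}
The first statement is clear from \eqref{attach}. Let $(x,c)<(y,c')$ in $M'$. It suffices to raise one entry of $(x,c)$ to an upper cover so that we stay in $M'$ and below $(y,c')$. If $c_e<c'_e$ and $x\geq p_e$ for some $e$, then we raise $c_e$. Otherwise $x<y$, and we take $x'$ with $x\prec x'\leq y$. We need $x'\leq q_e$ whenever $c_e\neq1$. This is clear if $c'_e\neq1$. If $c'_e=1$, then $x\ngeq p_e$ and $x\leq q_e$. Now either $x'\leq q_e$, or $x'\geq p_e$, and the latter gives $x'=x\vee p_e\leq q_e$ as well.
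\end{proof}

\subsection{Queue graphs}
Let $\Sigma=\set{\mathtt a,\mathtt b,\mathtt c}$; its elements are the \emph{letters}. A \emph{queue graph} is a finite directed graph $\Lambda$ with maps $\fst,\lst\colon\Lambda\to\Sigma$ and two disjoint distinguished paths $\iota_0\to\iota_1\to\iota_2$ and $\omega_2\to\omega_1\to\omega_0$. We require that no other arc enters an $\iota_k$, leaves an $\omega_k$, leaves $\iota_0$ or $\iota_1$, or enters $\omega_0$ or $\omega_1$. We also require that both maps are constant on each of the two paths. A \emph{route} is a directed walk $\lambda_0\to\dots\to\lambda_n$ from $\iota_0$ to $\omega_0$. In a route, $\lambda_t=\iota_k$ iff $t=k$, and $\lambda_t=\omega_k$ iff $t=n-k$.

A \emph{run} is a route together with nonempty reduced words $u_1,\dots,u_{n-1}$ over $\Sigma$ such that
\begin{itemize}
\item $u_1=\mathtt a$, and each $u_t$ begins with $\fst(\lambda_t)$ and ends with $\lst(\lambda_t)$;
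\item for $2\leq t\leq n-1$, either $u_t=u_{t-1}$, or $u_t$ is obtained from $u_{t-1}$ by putting a letter in front (a \emph{push}) or by deleting the last letter (a \emph{pop}).
\end{itemize}
The run is \emph{full} if all three letters occur in $u_{n-1}$ and, for $2\leq t\leq n-1$, every letter occurring in $u_{t-1}$ occurs in $u_t$.

\begin{lemma}\label{queue}
From a finite semigroup presentation and two words $v,v'$, one can compute a queue graph that has a full run if $v=v'$ in the semigroup, and has no run otherwise.
\end{lemma}

\begin{proof}
This is the usual simulation of rewriting by a queue. Add a symbol $\#$ to the generators. Encode the symbols by distinct words of equal length, each a nonempty product of $\mathtt{bca}$ and $\mathtt{cba}$. Products of codes are reduced and end with $\mathtt a$. The operation $[g,h]$ first pushes the code of $h$ and then pops the code of $g$, letter by letter; it fails if the letter to be popped is not the expected one.

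Consider the following nondeterministic program. It turns $\mathtt a$ into the code of $\#v$ by pushes. Then it performs any number of operations $[g,h]$, where either $g=h$ is a single symbol, or $g$ and $h$ are the two sides of a defining relation, in either order. Finally, it performs $[\#v'\#,\#\#]$. The words that can be reached before the final operation are the codes of the cyclic shifts of $\#v''$, where $v''=v$ in the semigroup. The final operation succeeds only on the code of $v'\#$. So the program can terminate iff $v=v'$. In a terminating computation, the word contains a complete code at all times after the initial pushes.

The vertices of $\Lambda$ are the $\iota_k$, the $\omega_k$, and the triples $(s,f,l)$, where $s$ is a state of the program and $f,l\in\Sigma$ are the values of $\fst$ and $\lst$. An instruction from $s$ to $s'$ that pushes $\ell$ gives the arcs $(s,f,l)\to(s',\ell,l)$ with $f\neq\ell$. One that pops $\ell$ gives the arcs $(s,f,\ell)\to(s',f,l)$ with $l\neq\ell$. We add an arc from $\iota_2$ to the initial triple and one from the final triple to $\omega_2$, and we keep $\fst$ and $\lst$ unchanged along these arcs. For nonempty reduced words, a push changes the first letter but not the last one, and a pop does the opposite. Hence the runs are exactly the terminating computations, and they are full.
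\end{proof}

\section{Admissible families}
Fix a queue graph $\Lambda$. We associate with it a set $J$ of colors and conditions on families $Q\subseteq2^J$. The intended meaning of the following symbols is given in \eqref{intervals}.

A \emph{name} is a symbol $\nE_t$, where $t\in\mathbb Z$ is its \emph{time} and $\nE\in\set{\nX,\nB,\nY^-,\nY^+,\nZ^-,\nZ^+}$ is its \emph{kind}. Two distinct names are \emph{neighbors} if, for some $t$, they both belong to one of the sets
\begin{equation}\label{cliques}
\begin{gathered}
\set{\nX_{t-2},\nX_{t-1},\nB_t,\nY^-_t,\nZ^-_t},\qquad
\set{\nX_{t},\nX_{t+1},\nB_t,\nY^+_t,\nZ^+_t},\\
\set{\nB_t,\nY^-_t,\nY^+_t},\qquad\set{\nB_t,\nZ^-_t,\nZ^+_t}.
\end{gathered}
\end{equation}
Let $N(n)$ consist of the $\nX_t$ with $0\leq t\leq n$ and of the names of the other five kinds with $2\leq t\leq n-1$. The \emph{sort} of a name is obtained by reading its time modulo $20$; we denote it by the same symbol. Two sorts are neighbors if they are the sorts of neighboring names. A name has at most one neighbor of each sort.

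The set $I$ of \emph{inner colors} is the disjoint union of the following.
\begin{itemize}
\item The three letters and a \emph{blank}.
\item The set $\Omega$ of \emph{clock colors}, which are the even residues modulo $20$.
\item For each ordered pair of neighboring sorts, two \emph{tokens}.
\item For each sort, a \emph{spacer}, two \emph{guards}, and some \emph{tags}. A sort $\nX_t$ has a tag $\lambda$ for each vertex $\lambda\in\Lambda$, a sort $\nB_t$ has two tags, ``push'' and ``pop'', and each other sort has one tag.
\end{itemize}
Let $P_\theta$ be the set of the guards and tags of the sort $\theta$. A set $S$ of colors \emph{selects} a tag $w\in P_\theta$, and also its sort $\theta$, if $S\cap P_\theta=\set w$.

A tag \emph{demands} some of the neighbors of its sort. A tag whose kind is not $\nX$ demands all of them. For $\lambda\in\Lambda$, let $h=k$ if $\lambda=\iota_k$, and let $h=3$ if $\lambda$ is none of the $\iota_k$. Define $h'$ in the same way from the $\omega_k$. The tag $\lambda$ of $\nX_t$ demands the neighbor $\nE_{t+\delta}$, where $-1\leq\delta\leq2$, iff $\nE_{h+\delta}\in N(h+h')$. For the vertex $\lambda_t$ of a route, $h=\min(t,3)$ and $h'=\min(n-t,3)$. Hence, if each name in $N(n)$ is given a tag of its sort, and $\nX_t$ is given $\lambda_t$, then
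\begin{equation}\label{demand}
\text{the tag of $e\in N(n)$ demands exactly the neighbors of $e$ that are in $N(n)$.}
\end{equation}

\begin{definition}
A set $S\subseteq I$ is \emph{admissible} if the following hold for all sorts $\theta,\theta'$ and all $t$.
\begin{itemize}
\item[(A1)] $S$ is not a two-element subset of $P_\theta$ or of $\Omega$. The set $S\cap P_\theta$ is not the set of the two guards. If $|S\cap\Omega|=2$, then its members differ by $\pm2$.
\item[(A2)] If $S\cap\Omega=\set s$ and $S$ contains a tag of a sort $\nE_t$, then $s-t$ is congruent to one of $-5,\dots,5$ modulo $20$.
\item[(A3)] If $S$ selects a tag of $\theta$ that demands $\theta'$, and $S$ contains both tokens of $(\theta,\theta')$, then $S$ contains both guards of $\theta'$.
\item[(A4)] If $S$ selects the tag $\lambda$ of $\nX_{t-1}$ and the tag $\lambda'$ of $\nX_t$, then $\lambda\to\lambda'$ is an arc.
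\item[(A5)] $S$ contains no letter if it selects both members of one of the pairs
\begin{gather*}
(\nX_{t-1},\nX_t),\quad(\nX_{t-1},\nY_t^-),\quad(\nX_t,\nY_t^+),\quad(\nY_t^-,\nY_t^+),\\
(\nX_{t-1},\nZ_t^-),\quad(\nX_t,\nZ_t^+),\quad(\nZ_t^-,\nZ_t^+).
\end{gather*}
\item[(A6)] If $S$ selects $\nB_t$, $\nY^-_t$, and $\nZ^-_t$, then it contains at most one letter, and none if the tag of $\nB_t$ is ``pop''. If $S$ selects $\nB_t$, $\nY^+_t$, and $\nZ^+_t$, then it contains at most one letter, and none if the tag of $\nB_t$ is ``push''.
\item[(A7)] Whenever $S$ selects the tag $\lambda$ of $\nX_t$, the following hold.
\begin{enumerate}[\upshape(a)]
\item If $S$ contains two letters, then it contains the blank.
\item If $\lambda=\iota_1$, then $S\cap\Sigma\subseteq\set{\mathtt a}$.
\item If $S$ contains tags of both $\nX_{t-1}$ and $\nX_{t+1}$, then it contains a letter.
\item Let $S\cap\Sigma=\set\ell$. If $S$ contains a tag of $\nX_{t-1}$, then $\ell=\fst(\lambda)$. If $S$ contains a tag of $\nX_{t+1}$, then $\ell=\lst(\lambda)$.
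\end{enumerate}
\end{itemize}
\end{definition}

We add eleven \emph{outer colors}, and we let $J=I\cup\set{\sigma,\sigma',\tau,\tau',f_1,\dots,f_7}$. Their role is to single out a part of the lattice in which only the factors that belong to tokens have to be simple.

\begin{definition}
A family $Q\subseteq2^J$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(Q1)] $\set{\sigma,f_1,\dots,f_5}$ and $\set{\tau,f_1,\dots,f_5}$ belong to $Q$.
\item[(Q2)] No two-element subset of $\set{f_1,f_3,f_5,f_7}$ belongs to $Q$. If $\pi$ is a token, then neither $\set{\sigma,\pi}$ nor $\set{\tau,\pi}$ belongs to $Q$.
\item[(Q3)] Let $S\in Q$ meet $\set{f_1,f_3,f_5}$, and let $f_7\notin S$. Then $S\cap I$ is admissible. If $S$ contains a tag and one of $\sigma$ and $\tau$, then it contains all tokens. If $S$ contains both $\sigma$ and $\tau$, then it contains a clock color and a tag of kind $\nX$.
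\end{itemize}
\end{definition}

\section{From a lattice to a run}
In this section, $L$ is a lattice, not necessarily finite, that represents $(2^J,Q)$ for an admissible family $Q$. Our aim is to find a run of $\Lambda$.

\begin{lemma}\label{region}
There is a bounded lattice $R$, colored by $I$, with the following properties.
\begin{enumeratei}
\item Every content of $R$ is admissible.
\item $\dif(0,1)$ contains a clock color and a tag of kind $\nX$.
\item Assume that $R$ is the union of an ideal and a filter, and that two elements of their intersection $Z$ differ in a tag. Then, for every token $\pi$, two elements of $Z$ differ in $\pi$.
\end{enumeratei}
\end{lemma}

\begin{proof}
Take intervals $[a,b]$ and $[a',b']$ of $L$ whose contents are the two sets in (Q1). Let $M=[a\wedge a',b\vee b']$ and $\Phi=\set{f_1,f_3,f_5,f_7}$. By (Q2) and \eqref{lin}, $M_\Phi$ is linear. No color $j$ has two blocks in it, since a step of another color between these blocks would have a $j$-th coordinate that is not a bound, contrary to Lemma~\ref{square}(ii). Hence the blocks of $f_1$, $f_3$, and $f_5$ are consecutive in some order, and both $[a_\Phi,b_\Phi]$ and $[a'_\Phi,b'_\Phi]$ include the middle one, $[g,g']$. In particular, $a,b,a',b',g$, and $g'$ agree in the color $f_7$.

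Let $p=a_I=b_I$ and $q=a'_I=b'_I$. Those $x\in L_I$ for which $(x,g)$ and $(x,g')$ belong to $L_{I\cup\Phi}$ form a convex sublattice. It contains $p$ and $q$, so it includes the interval $R=[p\wedge q,p\vee q]$ of $L_I$. For $x,y\in R$, we apply (Q3) to preimages in $L$ of $(x,g)$ and $(y,g')$, and we obtain (i). Applying (Q3) to $\dif(\set{a,b,a',b'})$, we obtain (ii), and also that $p_\pi\neq q_\pi$ for every token $\pi$. By (Q2) and Lemma~\ref{square}(ii), $p_\pi$ and $q_\pi$ are the two bounds of $L_\pi$. Thus $R_\pi=L_\pi$.

Suppose that $x,y\in Z$ differ in a tag but the $\pi$-th coordinate is constant on $Z$. For each $z\in R$, one of $z\vee x$ and $z\wedge x$ is in $Z$. So $x_\pi$ is a node of the simple lattice $R_\pi$; say, $x_\pi=p_\pi$. Consider $a$, $b$, and preimages of $(x,g)$ and $(y,g)$. The content of these four elements contains $\sigma$, $f_1$, and a tag, but it contains neither $f_7$ nor $\pi$. This contradicts (Q3).
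\end{proof}

From now on, we work in $R$. We abbreviate the subscript $P_\theta$ to $\theta$. By (A1) and \eqref{lin}, the lattices $R_\theta$ and $R_\Omega$ are linear. A \emph{wall} of sort $\theta$ is a block of $R_\theta$ whose color is a tag. There are only finitely many walls.

For each wall, fix a pair $r_0<r_1$ in it that is the projection of a step of $R$. The \emph{body} of the wall is the set of those $x\in R$ for which $x_\theta=r_0$ and the tuple obtained from $x$ by changing $r_0$ to $r_1$ is also in $R$. We call this tuple the \emph{mate} of $x$ for the wall; it differs from $x$ only in the tag. The body is a nonempty convex sublattice of $R$.

A wall $[c,c']$ of sort $\theta$ and a wall $[d,d']$ of another sort $\theta'$ \emph{cross} if there are $a,b\in R$ such that
\begin{equation}\label{cross}
a_\theta\geq c',\quad a_{\theta'}\leq d,\qquad b_\theta\leq c,\quad b_{\theta'}\geq d'.
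\end{equation}

\begin{lemma}\label{bodies}
The bodies of crossing walls intersect.
\end{lemma}

\begin{proof}
Let $r_0<r_1$ and $s_0<s_1$ be the pairs fixed in the two walls, and let $i,j\in\set{0,1}$. If $x_\theta=r_i$ and $y_{\theta'}=s_j$, then the projections of $(a\wedge x)\vee(b\wedge y)$ to $R_\theta$ and $R_{\theta'}$ are $r_i$ and $s_j$. That is, $U_i=\set{x:x_\theta=r_i}$ meets $V_j=\set{x:x_{\theta'}=s_j}$.

Let $T=I\setminus(P_\theta\cup P_{\theta'})$. Since the fixed pairs come from steps, the projections of $U_0,U_1,V_0,V_1$ to $R_T$ pairwise intersect. By Lemma~\ref{helly}, they have a common element $z$. The same lemma, applied to $U_i$, $V_j$, and $\set{x:x_T=z}$, yields $(r_i,s_j,z)\in R$ for all $i$ and $j$. So $(r_0,s_0,z)$ is in both bodies.
\end{proof}

The next lemma is where simplicity does its work.

\begin{lemma}\label{key}
If the tag of a wall demands $\theta'$, then the wall crosses a wall of sort $\theta'$.
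\end{lemma}

\begin{proof}
Let the wall be $[c,c']$, of sort $\theta$. Let $g_0<\dots<g_m$ be the endpoints of the blocks of $R_{\theta'}$, where $m=0$ is allowed, and put $g_{-1}=g_0$ and $g_{m+1}=g_m$. Let $k\leq m$ be the greatest index such that $b_\theta\leq c$ and $b_{\theta'}\geq g_k$ for some $b\in R$. Let $l\geq0$ be the least index such that $a_\theta\geq c'$ and $a_{\theta'}\leq g_l$ for some $a\in R$. With $j=\min(k,l-1)$, consider the ideal and the filter
\[
\set{x:x_\theta\leq c',\ x_{\theta'}\leq g_{k+1}}\quad\text{and}\quad
\set{x:x_\theta\geq c,\ x_{\theta'}\geq g_j}.
\]
Recall that $c$, $c'$, and the $g_i$ are nodes. If $x_\theta\leq c$, then $x$ is in the ideal by the choice of $k$. If $x_\theta\geq c'$, then $x$ is in the filter by the choice of $l$. The remaining elements are in one of the two sets since $g_j\leq g_{k+1}$. So the union is $R$. Let $Z$ be the intersection.

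Enlarging $b$, we may assume that $b_\theta=c$; then $b\in Z$. There is a $y\in R$ with $y_\theta>c$ and $y_{\theta'}\leq g_{k+1}$: if $k<m$, take any $y$ with $y_{\theta'}=g_{k+1}$, and if $k=m$, take $y=1$. Meeting $y$ with a preimage of $c'$, we may also assume that $y_\theta\leq c'$. Now $b$ and $b\vee y$ are elements of $Z$ that differ in the tag of the wall.

By Lemma~\ref{region}(iii), the content of some finite subset of $Z$ contains this tag and both tokens of $(\theta,\theta')$. This content selects the tag, so it contains both guards of $\theta'$ by (A3). Thus both guards occur as colors of blocks $[g_i,g_{i+1}]$ with $j\leq i\leq k$. By (A1), blocks of the two guards are never adjacent. Hence there is a wall $[g_i,g_{i+1}]$ with $j<i<k$. Then $j=l-1$, so $g_l\leq g_i$ and $g_{i+1}\leq g_k$. Therefore $a$ and $b$ satisfy \eqref{cross}.
\end{proof}

\begin{lemma}\label{choice}
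There are a route $\lambda_0\to\dots\to\lambda_n$ and, after a common shift of all times, a wall of sort $e$ for each $e\in N(n)$, such that the wall of $\nX_t$ has the tag $\lambda_t$ and the walls of neighboring names cross.
\end{lemma}

\begin{proof}
First, we give every wall a name. The lattice $R_\Omega$ is nontrivial. By (A1), we can assign integers to its blocks so that each integer is congruent to the color of its block modulo $20$, and the integers of adjacent blocks differ by $\pm2$. Take a wall of sort $\nE_s$. The blocks of $R_\Omega$ that meet the projection of its body are consecutive. For such a block, apply (A2) to an element of the body that projects into the block, its mate, and preimages of the endpoints of the block. We find that the integer of the block is within distance $5$ of some $t\equiv s\pmod{20}$. Adjacent blocks give the same $t$. We name the wall $\nE_t$.

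By Lemma~\ref{bodies}, the times of crossing walls differ by at most $10$. The times of neighboring names differ by at most $2$. So if the sorts of two crossing walls are neighbors, then their names are neighbors.

The walls of a given name are blocks of the same linear lattice. For each name that occurs, \emph{choose} the lowest of them. We claim that
\begin{equation}\label{lowest}
\parbox{10cm}{two chosen walls with neighboring names cross, provided that the tag of each demands the sort of the other.}
\end{equation}
Let the walls be $[c,c']$ and $[d,d']$. By Lemma~\ref{key}, $[c,c']$ crosses a wall with the name of $[d,d']$. That wall is not lower than $[d,d']$, so we obtain an element $b$ as in \eqref{cross}. We obtain $a$ symmetrically.

Some name $\nX_t$ occurs by Lemma~\ref{region}(ii). A tag of $\nX_t$ demands $\nX_{t-1}$ unless it is $\iota_0$, and it demands $\nX_{t+1}$ unless it is $\omega_0$. Hence, by Lemma~\ref{key}, the chosen wall of kind $\nX$ with least time has the tag $\iota_0$, and the one with greatest time has the tag $\omega_0$. Let $t_0$ be the greatest time at which the chosen wall of kind $\nX$ has the tag $\iota_0$. Let $t_0+n$ be the first later time at which it has the tag $\omega_0$. All the names $\nX_t$ between these times occur, and consecutive chosen walls cross by \eqref{lowest}. Applying (A4) to a common element of two such bodies and its two mates, we see that the tags form a route.

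Count time from $t_0$. Every name in $N(n)$ is a neighbor of some $\nX_t\in N(n)$, so it occurs by \eqref{demand} and Lemma~\ref{key}. Now \eqref{demand} and \eqref{lowest} complete the proof.
\end{proof}

The shift is harmless, since only (A5)--(A7) are used below, and they have the same form for all $t$.

\begin{lemma}\label{sound}
$\Lambda$ has a run.
\end{lemma}

\begin{proof}
Take the walls of Lemma~\ref{choice}. In this proof, a name also denotes the projection of the body of its wall to $R_\Sigma$, and paths are taken in $R_\Sigma$. By Lemmas \ref{helly} and~\ref{bodies}, pairwise neighboring names have a nonempty intersection, and any two elements $k,k'$ of it are projections of elements common to the bodies. Adding the mates of one of these elements, we obtain a content $S$ of $R$ that selects all the tags in question and satisfies $S\cap\Sigma=\dif(k,k')$.

By (A5), each of the pairs listed there intersects in a single element. Define $x_t$ for $1\leq t\leq n$, and $y_t,z_t$ for $2\leq t\leq n-1$, by
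\[
\nX_{t-1}\cap\nX_t=\set{x_t},\qquad\nY^-_t\cap\nY^+_t=\set{y_t},\qquad\nZ^-_t\cap\nZ^+_t=\set{z_t}.
\]
Each of the four sets in \eqref{cliques} has a common element. These elements must be $x_{t-1}$, $x_{t+1}$, $y_t$, and $z_t$, respectively. In particular,
\[
\nX_{t-1}\cap\nY^-_t=\nX_{t-1}\cap\nZ^-_t=\set{x_{t-1}},\qquad
\nX_{t}\cap\nY^+_t=\nX_{t}\cap\nZ^+_t=\set{x_{t+1}}.
\]

Let $1\leq t\leq n-1$. No set of two letters is a content of the body of $\nX_t$, since adding a mate would violate (A7a). So $\nX_t$ is linear by \eqref{lin}. By Lemma~\ref{rect}(ii), $\Gamma(x_t,x_{t+1})$ consists of a single word $u_t$. Let $F$ consist of a common element of the bodies of $\nX_{t-1}$ and $\nX_t$ and of its two mates. Define $F'$ similarly from $\nX_t$ and $\nX_{t+1}$. By (A7c), applied to $\dif(F\cup F')$, the word $u_t$ is not empty. Take a shortest path from $x_t$ to $x_{t+1}$ inside $\nX_t$, and a preimage $x$ of its second member in the body of $\nX_t$. Applying (A7d) to $\dif(F\cup\set x)$, we see that $u_t$ begins with $\fst(\lambda_t)$. Similarly, it ends with $\lst(\lambda_t)$. By (A7b), $u_1=\mathtt a$.

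Now let $2\leq t\leq n-1$, and put
\[
H=\nB_t\cap\nY_t^-\cap\nZ_t^-\ni x_{t-1},\qquad G=\nB_t\cap\nY_t^+\cap\nZ_t^+\ni x_{t+1}.
\]
We apply Lemma~\ref{rect}(i) six times, with the sets $A$ shown on the right:
\begin{align*}
\set{u_{t-1}}=\Gamma(x_{t-1},x_t)&=\Gamma(\nZ_t^-,\nX_t)=\Gamma(z_t,x_{t+1})&&(\nX_{t-1},\ \nZ_t^+),\\
\set{u_t}=\Gamma(x_t,x_{t+1})&=\Gamma(\nX_{t-1},\nY_t^+)=\Gamma(x_{t-1},y_t)&&(\nX_t,\ \nY_t^-),\\
\Gamma(H,y_t)&=\Gamma(\nZ_t^-,\nY_t^+)=\Gamma(z_t,G)&&(\nB_t\cap\nY_t^-,\ \nB_t\cap\nZ_t^+).
\end{align*}

Assume that the tag of $\nB_t$ is ``pop''. By (A6), $H=\set{x_{t-1}}$, and any two elements of $G$ differ in at most one letter. Hence $\Gamma(z_t,G)=\set{u_t}$, while $\Gamma(z_t,x_{t+1})=\set{u_{t-1}}$. Since $x_{t+1}\in G$, we have $|u_t|\leq|u_{t-1}|$. If the lengths are equal, then $u_{t-1}\in\Gamma(z_t,G)$, so $u_{t-1}=u_t$. Otherwise, appending $x_{t+1}$ to a shortest path from $z_t$ to $G$ gives a shortest path from $z_t$ to $x_{t+1}$. Then $u_t$ is obtained from $u_{t-1}$ by a pop.

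If the tag is ``push'', then $G=\set{x_{t+1}}$, so $\Gamma(H,y_t)=\set{u_{t-1}}$, while $\Gamma(x_{t-1},y_t)=\set{u_t}$. The same argument shows that $u_t$ equals $u_{t-1}$ or is obtained from it by a push.
\end{proof}

\section{From a run to a modular lattice}
In this section, we fix a full run of $\Lambda$, and we put $u_0=u_1$ and $u_n=u_{n-1}$.

\subsection{The lattice of the words}
For $0\leq t\leq n$, let $C_t$ be the chain whose edges, from the bottom up, are colored by the letters of $u_t$, with a blank edge between any two consecutive letters. Let $\alpha,\beta,\gamma$ be the atoms of $M_3$.

For $1\leq t\leq n$, let $m$ be the length of the longer of $C_{t-1}$ and $C_t$. Let $K^t$ be the sublattice of $M_3^m$ formed by the sequences $r_1\geq\dots\geq r_m$, subject to the following restriction. If $u_t$ comes from $u_{t-1}$ by a push, then $r_1,r_2\in\set{\alpha,1}$. If it comes by a pop, then $r_{m-1},r_m\in\set{0,\alpha}$.

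If $r<r'$ in $K^t$, then the first entry of $r$ that differs from that of $r'$ can be raised to an upper cover without leaving $[r,r']$. So each edge of $K^t$ changes a single entry. If it changes the $k$-th entry, then we give it the color of the $k$-th edge of the longer chain. A sequence in $K^t$ consists of some entries $1$, some copies of a single atom, and some entries $0$. If an atom occurs in it, then it has at most two upper covers. Otherwise all its upper covers change the same entry. Thus the breadth of $K^t$ is at most $2$.

Let $x_t=(\alpha,\dots,\alpha)\in K^t$. The ideal and the filter generated by $x_t$ are colored chains isomorphic to $C_{t-1}$ and $C_t$, respectively. Let $y_t$ have the entry $\beta$ at the unrestricted places. At the restricted places, let it have $1$ in case of a push and $0$ in case of a pop. Define $z_t$ in the same way from $\gamma$. Both $y_t$ and $z_t$ are complements of $x_t$ in $K^t$.

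For $1\leq t<n$, we identify the filter $C_t$ of $K^t$ with the ideal $C_t$ of $K^{t+1}$. These Hall--Dilworth gluings yield a finite modular lattice $K$. With $x_0=0$ and $x_{n+1}=1$, we have $K^t=[x_{t-1},x_{t+1}]$ and $C_t=[x_t,x_{t+1}]$. The upper covers of an element all lie in the last $K^t$ that contains the element. Hence $K$ is a colored lattice of breadth at most $2$. The construction also shows that
\begin{equation}\label{ends}
\parbox{10.5cm}{the interval $[x_{t-1},y_t\wedge z_t]$ is trivial except for a push, the interval $[y_t\vee z_t,x_{t+1}]$ is trivial except for a pop, and the content of each contains at most one letter.}
\end{equation}

\begin{lemma}\label{letters}
If $i$ is a letter or the blank, then the factor $K_i$ is suitable.
\end{lemma}

\begin{proof}
Since the run is full, there is an $s<n$ such that $i$ occurs in $C_t$ iff $t\geq s$. So $K_i$ is nontrivial, and $(x_t)_i=0$ for $t\leq s$. For $s<t\leq n$, we have $(x_{t-1})_i<(x_t)_i<(x_{t+1})_i$, and $(y_t)_i$ is a relative complement of the middle element. Hence $(x_t)_i\parallel(y_t)_i$.

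Let $k\in K$ be such that $k_i$ is a node. Replacing $k$ by $k\vee x_s$, we may assume that $k\in K^t$ with $t>s$. Being comparable with both $(x_t)_i$ and $(y_t)_i$, the element $k_i$ equals $(x_{t-1})_i$ or $(x_{t+1})_i$. By the previous paragraph, a node of this form is $0$ or $1$.
\end{proof}

\subsection{Attaching the walls and the clock}
We assign an interval $\itv e$ of $K$ to each $e\in N(n)$:
\begin{equation}\label{intervals}
\begin{aligned}
\itv{\nX_t}&=[x_t,x_{t+1}],&\itv{\nY^-_t}&=[x_{t-2},y_t],&\itv{\nY^+_t}&=[y_t,x_{t+2}],\\
\itv{\nB_t}&=[x_{t-1},x_{t+1}],&\itv{\nZ^-_t}&=[x_{t-2},z_t],&\itv{\nZ^+_t}&=[z_t,x_{t+2}].
\end{aligned}
\end{equation}
The intervals $[x_t,x_{t+1}]$ are separating, and each $\itv e$ includes one of them. So every $\itv e$ is separating. The intervals of neighboring names intersect.

We give $\nX_t$ the tag $\lambda_t$. We give $\nB_t$ the tag ``push'' if $u_t$ comes from $u_{t-1}$ by a push, and ``pop'' otherwise. For the other names, there is no choice. Along $\itv e$, we attach a chain with five edges, colored
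\[
\text{guard, spacer, tag, spacer, the other guard}
\]
by the colors of the sort of $e$. For successive names of the same sort, the two guards are used in opposite orders. Furthermore, for each even $s$ with $0\leq s\leq n$, we attach a single edge of clock color $s$ along $[x_s,x_{s+1}]$. Let $K'$ be the lattice given by Lemma~\ref{attlem}.

If the top of one attaching interval is strictly below the bottom of another, then we say that the first chain \emph{precedes} the second. In this case, by \eqref{attach}, the entry of an element in the first chain is $1$ or its entry in the second chain is $0$. The interval of a name of time $t$ lies in $[x_{t-2},x_{t+2}]$, where indices out of range are replaced by $0$ or $n+1$. Hence
\begin{equation}\label{prec}
\text{$e$ precedes $e'$ if the time of $e'$ exceeds that of $e$ by at least $5$.}
\end{equation}
Also, each clock edge precedes the next one.

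\subsection{Attaching the tokens}
For $e\in N(n)$, let $a(e)$ be the least element of $K'$ whose entry $c_e$ is $1$. Let $b(e)$ be the greatest element whose entry $c_e$ is $0$. If $e$ precedes $e'$, or if $\itv e$ meets $\itv{e'}$, then $a(e)\leq b(e')$. In the first case, the interval $[a(e),b(e')]$ is separating, and $a(e')\nleq b(e)$.

Let $(\theta,\theta')$ be a pair of neighboring sorts, with tokens $\pi$ and $\rho$. List the pairs of neighbors in $N(n)$ that have these sorts, in the order of time, as $(e_1,e'_1),\dots,(e_k,e'_k)$; here $k=0$ is allowed. We attach an edge of color $\pi$ along each of the separating intervals
\begin{equation}\label{tokens}
\set0,\quad[0,b(e'_1)],\quad[a(e_1),b(e'_2)],\quad\dots,\quad[a(e_{k-1}),b(e'_k)],\quad[a(e_k),1],\quad\set1
\end{equation}
of $K'$. For $k=0$, the list is $\set0$, $[0,1]$, $\set1$. We attach edges of color $\rho$ along the intervals obtained by interchanging the $e_j$ and the $e'_j$. Doing this for all pairs of sorts simultaneously, we obtain a finite modular lattice $K''$, colored by $I$.

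\begin{lemma}\label{toklem}
If $\pi$ is a token, then $K''_\pi$ is suitable.
\end{lemma}

\begin{proof}
By \eqref{prec} and the remarks on $a(e)$ and $b(e)$, two members of the list \eqref{tokens} intersect iff they are consecutive. The lattice $K''_\pi$ is a subdirect product of the corresponding two-element chains. By \eqref{attach}, two of its entries take both values $(0,1)$ and $(1,0)$ iff they are consecutive. So the projections to the even places and to the odd places are chains, and the breadth is at most $2$. An element other than $0$ and $1$ has two unequal consecutive entries. It is incomparable with an element that has the opposite values there.
\end{proof}

\begin{lemma}\label{honest}
Every content of $K''$ is admissible.
\end{lemma}

\begin{proof}
Let $S$ be the content of an interval $[\xi,\eta]$, and let $W$ be the projection of this interval to $K$. An attached edge is \emph{passed} if it lies in the projection of $[\xi,\eta]$ to its chain.

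(A1). The chains of a given sort precede one another, so their edges are passed in a fixed order. Between any two edges with colors in $P_\theta$, a spacer or an edge of $K$ has to be passed. Since the order of the guards alternates, a tag lies between any two different guards. Similarly, the clock edges passed are consecutive, and an edge of $K$ lies between any two of them.

(A2). Exactly one clock edge is passed; let $s$ be its time. Assume that the tag of a name $e$ of time $t$ is passed. If $s\geq t+5$, then $e$ precedes the clock edge of time $s-2$, so this edge is also passed. If $s\leq t-6$, then the clock edge of time $s+2$ precedes $e$, so it is passed. Both cases are impossible.

(A3). With the notation of \eqref{tokens}, the selected tag belongs to some $e_j$ by \eqref{demand}. Since no guard of $e_j$ is passed, $c_{e_j}(\xi)\neq0$ and $c_{e_j}(\eta)\neq1$. So the $\pi$-edges along $\set0$ and $\set1$ are not passed. Assume that the $\pi$-edge along $[a(e_i),b(e'_{i+1})]$ is passed, where $0\leq i\leq k$, $a(e_0)=0$, and $b(e'_{k+1})=1$. Then the projections of $\xi$ and $\eta$ to $K'$ are below $b(e'_{i+1})$ and above $a(e_i)$, respectively. By \eqref{prec}, $c_{e_j}(\eta)\neq1$ gives $i<j$, and $c_{e_j}(\xi)\neq0$ gives $i+1\geq j$. Hence $c_{e'_j}(\xi)=0$. Dually, $\rho\in S$ yields $c_{e'_j}(\eta)=1$. Thus both guards of $e'_j$ are passed.

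For the remaining conditions, we use two consequences of \eqref{attach}. If the tag of $e$ is passed, then $W$ meets $\itv e$. If, in addition, $S$ selects this tag, then $W\subseteq\itv e$. In the latter case, by \eqref{prec}, the time of every name whose tag is passed is within $4$ of the time of $e$. So the sorts mentioned in (A4)--(A7) come from names whose times differ exactly as indicated there, not only modulo $20$.

Now (A4) holds since the $\lambda_t$ form a route. For each pair in (A5), the two intervals have just one common element, because $y_t$ and $z_t$ are complements of $x_t$ in $K^t$. The two triple intersections in (A6) are the intervals in \eqref{ends}. Finally, in (A7), $W$ is an interval of the chain $C_t$. It contains $x_t$ if the tag of $\nX_{t-1}$ is passed, and it contains $x_{t+1}$ if the tag of $\nX_{t+1}$ is passed. Hence (a)--(d) follow from the definitions of $C_t$ and of a run.
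\end{proof}

\begin{lemma}\label{complete}
Some finite modular lattice represents $(2^J,Q)$ for an admissible family~$Q$.
\end{lemma}

\begin{proof}
Extend $K''$ downward by two edges, colored $\sigma,\sigma'$ from the bottom up, and upward by two edges, colored $\tau',\tau$ from the bottom up. Let $M$ be the resulting lattice. Let $F$ be a chain whose edges are colored by $f_1,\dots,f_7$, in this order, followed by one edge for each spacer, guard, tag, and clock color. Let $Q$ be the set of contents of the finite modular lattice $M\times F$.

Clearly, (Q1) holds. So does (Q2), because of the edges colored $f_2,f_4,f_6,\sigma'$, and $\tau'$. Consider an interval whose content $S$ meets $\set{f_1,f_3,f_5}$ and omits $f_7$. Its projection to $F$ has no inner color. So $S\cap I$ is a content of $K''$, and it is admissible by Lemma~\ref{honest}. If $S$ contains a tag and $\sigma$, then all the token edges attached along $\set0$ are passed. The same holds for $\tau$ and $\set1$. If $S$ contains $\sigma$ and $\tau$, then it contains all colors that occur in $K''$. Thus $Q$ is admissible.

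The factor of $M\times F$ that belongs to an outer color has two elements. The factor that belongs to a spacer, guard, tag, or clock color is the product of a chain, possibly trivial, and a two-element chain. These factors are suitable, and so are the others by Lemmas \ref{letters} and~\ref{toklem}. Hence Lemma~\ref{eyes} applies.
\end{proof}

\section{Undecidability}
It remains to put the two directions together.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
By Post~\cite{Post}, no algorithm decides, for a finite semigroup presentation and two words $v,v'$, whether $v=v'$ in the semigroup. Given such data, we compute the queue graph of Lemma~\ref{queue}, the set $J$, and the finite list of all admissible families $Q\subseteq2^J$. If $v=v'$, then one of the pairs $(2^J,Q)$ is represented by a finite modular lattice, by Lemma~\ref{complete}. If $v\neq v'$, then none of them is represented by any lattice, by Lemma~\ref{sound}. So an algorithm for $\mathcal K$ would decide whether $v=v'$. This proves part~\eqref{maina}.

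For part~\eqref{mainb}, let $Q\subseteq2^J$. If $Q$ omits the empty set or a singleton, then no lattice represents $(2^J,Q)$. Assume that it omits none of them. If $L$ is a finite modular lattice, then $\Con(L)$ is Boolean, and its atoms are the atoms of $\Princ(L)$. Hence every order isomorphism $\Princ(L)\to Q$ extends to an isomorphism $\Con(L)\to2^J$. So $L$ represents $(2^J,Q)$ iff $\Princ(L)$ and $Q$ are isomorphic ordered sets, and part~\eqref{mainb} follows from part~\eqref{maina}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corol}]
Let $Q\subseteq2^J$ contain the empty set and the singletons. For $S\subseteq J$, let $\nu(S)$ be the least number of members of $Q$ whose union is $S$. Since $Q=\set{S:\nu(S)\leq1}$, a lattice has the valuation $\nu$, up to isomorphism, iff it represents $(2^J,Q)$. This gives~(i).

A bound as in (ii) would allow us to decide representability by finite lattices through an exhaustive search.

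Finally, suppose that ZFC is consistent and proves the non-representability of every pair that no lattice represents. Given $v$ and $v'$, search in parallel for a derivation of $v=v'$ and for a proof in ZFC that none of the pairs $(2^J,Q)$ with $Q$ admissible is represented by a lattice. One of the searches succeeds. They cannot both succeed, since ZFC verifies any representation by a finite lattice. This would decide whether $v=v'$, and (iii) follows.
\end{proof}

\end{document}
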